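\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\newtheorem{prop}[conj]{Proposition}
\newtheorem{cor}[conj]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{When does the volume of Minkowski averages become monotone?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact set $A\subset\R^n$, let $A(k)=\frac1k(A+\cdots+A)$ be the average of $k$ copies of $A$. Bobkov, Madiman and Wang conjectured that the volume of $A(k)$ never decreases. Fradelizi, Madiman, Marsiglietti and Zvavitch showed that it can decrease at step $k$ once the dimension is of order $k\log k$. We show that dimension $\frac{66}{7}(k+2)$ is enough for $k\ge6$. In the other direction, we prove that the conjectured inequality holds for every compact set as soon as $k\ge Cn^2\log^2n$, with a gain at each step that is optimal up to a factor of order $\sqrt{\log k}$. Up to the logarithm, this extends to all compact sets the quadratic threshold that Fradelizi, L\'angi and Zvavitch obtained for star-shaped sets.
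\end{abstract}

\section{Introduction}

Adding a set to itself many times makes it nearly convex. For a nonempty compact set $A\subset\R^n$, write
\[
A[k]=\{a_1+\cdots+a_k:a_i\in A\},\qquad A(k)=\tfrac1kA[k].
\]
By the theorem of Shapley, Folkman and Starr \cite{Sta}, found independently by Emerson and Greenleaf \cite{EG}, the sets $A(k)$ tend to $\conv(A)$ in the Hausdorff metric. We denote volume by $|\cdot|$ and measure non-convexity by the volume deficit $\Delta(A)=|\conv(A)|-|A|$. The analogy with the monotonicity of entropy in the central limit theorem suggested the following statement.

\begin{conj}[Bobkov--Madiman--Wang \cite{BMW}]
For every compact set $A\subset\R^n$ and every $k\ge1$,
\begin{equation}\label{eq:bmw}
|A(k+1)|\ge|A(k)|.
\end{equation}
\end{conj}

Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ} proved this for $n=1$ and disproved it for $n\ge12$. More precisely, \cite[Theorem 3.4]{FMMZ} gives, for each $k\ge2$, a counterexample to \eqref{eq:bmw} in all dimensions $n\ge n_k$, where $n_2=12$ and $n_k\sim k\log k/(1-\log2)$. The same paper shows that Schneider's index, the Hausdorff distance from the convex hull and the effective standard deviation are all monotone along $A(k)$ once $k$ exceeds $n$.

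This raises the question of how late the volume can decrease in a given dimension. Fradelizi, L\'angi and Zvavitch \cite{FLZ} proved \eqref{eq:bmw} for star-shaped sets when $k\ge(n-1)(n-2)$. Recently, Fradelizi, Manui, Meyer, Szusterman and Zvavitch \cite{FMMSZ} proved its analogue for $L_p$-sums with $1<p<\infty$, when $k\ge\max\{n,(n-1)(n-2)\}$. Neither result covers the Minkowski averages of an arbitrary compact set.

Our first result removes the logarithm from the counterexample of \cite{FMMZ}.

\begin{thm}\label{thm:counter}
For every $k\ge6$ and every $n\ge\frac{66}{7}(k+2)$, there is a compact star-shaped set $A\subset\R^n$ with $|A(k+1)|<|A(k)|$.
\end{thm}

Our main result shows that there is no counterexample once $k$ is slightly more than quadratic in $n$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $n\ge2$, all $k\ge Cn^2\log^2n$ and all nonempty compact sets $A\subset\R^n$,
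\[
|A(k+1)|\ge|A(k)|+\frac{c}{k\sqrt{\log k}}\,\min\{|A(k)|,\Delta(A(k))\}.
\]
\end{thm}

The gain cannot be improved by more than a factor of order $\sqrt{\log k}$, since $\Delta(A(k))=\frac1{2k}$ for $A=(\{0\}\cup[\frac12,1])\times[0,1]^{n-1}$.

\begin{cor}\label{cor:threshold}
Let $k(n)$ be the least positive integer such that \eqref{eq:bmw} holds for all compact $A\subset\R^n$ and all $k\ge k(n)$. Then, for $n\ge76$,
\[
\tfrac{7}{66}n-2\le k(n)\le Cn^2\log^2n.
\]
\end{cor}

Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:counter}, and the next four sections prove Theorem~\ref{thm:main}. Section~\ref{sec:prelim} fixes a normalization and gives two volume estimates. Section~\ref{sec:gauss} shows that, after Gaussian smoothing, a step in $\conv(A)$ can be simulated by a random step in $A$. It also proves a local triangle inequality for translations. In Section~\ref{sec:slow} we study sets that grow slowly when $A$ is added. Such a set is almost invariant under differences of nearby points of $A[k]$, and this bounds its volume from below. In Section~\ref{sec:proof} we turn a counterexample into a slowly growing set that violates this bound. Section~\ref{sec:disc} describes what remains open.

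\section{A counterexample in dimension linear in $k$}\label{sec:counter}

As in \cite{FMMZ}, we use a union of convex bodies lying in orthogonal subspaces. There the number of bodies is $k$, so that $A(k)$ is the first average of positive volume. We use fewer bodies and estimate the later growth.

\begin{lem}\label{lem:blocks}
Let $A\subset(\R^p)^r$ be the union of $r$ copies of $[0,1]^p$, one in each factor. Then, for $k\ge r$,
\[
\frac{|A[k+1]|}{|A[k]|}\le1+\frac{(2^p-1)r}{k+1-r}.
\]
\end{lem}

\begin{proof}
A point $(x_1,\dots,x_r)$ with positive coordinates belongs to $A[k]$ exactly when $\sum_i\lceil\|x_i\|_\infty\rceil\le k$. Put $w_l=(l+1)^p-l^p$. Then $|A[k]|=S_{k-r}$, where
\[
S_j=\sum_{l_0+\cdots+l_r=j}w_{l_1}\cdots w_{l_r}
\]
and the $l_i$ are nonnegative integers. We claim that $(l+1)w_{l+1}\le(l+2^p-1)w_l$. This is an equality for $l=0$. For $l\ge1$, the formula $w_l=p\int_l^{l+1}x^{p-1}dx$ and the convexity of $(1+x)^p$ on $[0,1]$ give
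\[
(l+1)w_{l+1}/w_l\le l(1+1/l)^p\le l+2^p-1.
\]
Writing $j+1=l_0+\cdots+l_r$ in each term of $S_{j+1}$, we obtain
\begin{align*}
(j+1)S_{j+1}&=\sum_{l_0+\cdots+l_r=j}w_{l_1}\cdots w_{l_r}
\Big(l_0+1+\sum_{i=1}^r(l_i+1)\frac{w_{l_i+1}}{w_{l_i}}\Big)\\
&\le\big(j+1+(2^p-1)r\big)S_j.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $p=11$ and $r=k+1-\lfloor\frac{k+1}7\rfloor\le\frac67(k+2)$. Since $k\ge6$, the number $\alpha=r/(k+1)$ lies in $[\frac67,\frac{12}{13}]$. On this interval
\[
\frac{1+2046\alpha}{1-\alpha}<e^{11\alpha}.
\]
Indeed, the logarithm of the left side is convex there, and at the endpoints we have $12283<e^{66/7}\approx12439$ and $24565<e^{132/13}\approx25690$. Lemma~\ref{lem:blocks} and $e<(1+1/k)^{k+1}$ now give
$|A[k+1]|/|A[k]|<(1+1/k)^{11r}$. This is the assertion in $\R^{11r}$. In higher dimension, use $A\times[0,1]^{n-11r}$.
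\end{proof}

The proof shows that a single set in $\R^{11r}$ loses volume at every step with $\frac{13}{12}r\le k+1\le\frac76r$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and normalization}\label{sec:norm}

Let $\zeta>0$ be a small absolute constant, and let $n,k\ge2$ satisfy
\begin{equation}\label{eq:range}
41n^2\log^2k\le\zeta k.
\end{equation}
This holds in the range of Theorem~\ref{thm:main} if its constant $C$ is large enough in terms of $\zeta$. From now on, $C$ and the constants in $O(\cdot)$ are independent of $\zeta,n,k$ and $A$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\zeta$, uniformly in everything else. Note that $k$ is large when $\zeta$ is small. Put
\[
\ell=\log k,\quad \eps=\frac1{2\ell},\quad \delta=k^{-10},\quad
R=\lceil40n\ell^{3/2}\rceil,\quad \kappa=\frac{\zeta}{\sqrt\ell}.
\]
Then $n^2/k\le nR/k\le\kappa$. Consequently, when $|s-k|\le3R$, we have $(s/k)^n=1+O(\kappa)$, and both $1+n/s$ and $(1+1/s)^n$ are equal to $1+(n+O(\kappa))/k$.

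Until Section~\ref{sec:proof}, $A$ is a compact set such that $K=\conv(A)$ is an $n$-dimensional polytope. After an affine map, the ellipsoid of least volume containing $K$ is $\frac\eps2B_2^n$. By John's theorem \cite{John}, there are $N\le n(n+3)/2$ unit vectors $u_i$ with $\frac\eps2u_i\in K$, and weights $c_i>0$, such that $\sum c_iu_i=0$ and $\sum c_i\,u_i\otimes u_i=I$. Define the norm
\[
\|v\|=\frac{2n}{\eps}\max_i|\ip{v}{u_i}|.
\]
If $m$ is this maximum, then $v=\sum c_i(\ip v{u_i}+m)u_i$. The coefficients are nonnegative and add up to $nm$. Hence $0\in K$ and
\[
v\in\|v\|K\quad(v\in\R^n),\qquad\quad |b|\le\eps,\quad\|b\|\le2n\quad(b\in K-K).
\]
Let $g$ be a standard Gaussian vector and $\gamma$ its density. A union bound gives $\PP(\|g\|>sR)\le k^{1-50s^2}$. In particular, $\PP(\|g\|>R/2)\le\delta$, and $\E e^{L\|g\|/R}=O(1)$ for each fixed $L$. For a compact set $E$ we write $F_E=1_E*\gamma$.

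We shall twice use the following fact. Let $\Psi\ge0$ be integrable on a probability space, and let $\alpha(s)$ be the measure of $\{\Psi>s\}$. Comparing $\Psi$ with an independent copy gives
\begin{equation}\label{eq:levels}
\E|\Psi-\E\Psi|\le2\int_0^\infty\alpha(s)(1-\alpha(s))\,ds.
\end{equation}

\subsection{Two volume estimates}

The next lemma rests on a counting inequality of Macaulay type, which is also the basis of \cite[Lemma 2]{FLZ}.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item If $t>0$ and $E\subset tK$ is compact, then $|E+A|\ge(1+\frac n{t+1})|E|$.
\item Let $H=kK\setminus A[k]$ and $H'=(k+1)K\setminus A[k+1]$. If $v\in RK$ and $B_v=v+(k-R)K$, then
\[
|H'\setminus(B_v+K)|\le\Big(1+\frac{n-1/2}{k}\Big)|H\setminus B_v|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M_j=\{m\in\Z_{\ge0}^{d+1}:\sum m_i=j\}$. For $S\subset M_j$, put $S^+=S+\{e_0,\dots,e_d\}$. Give the edge $(m,m+e_i)$ the weight $m_i+1$. The total weight at a point of $M_j$ is $j+1+d$, and at a point of $M_{j+1}$ it is $j+1$. Therefore
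\begin{equation}\label{eq:lym}
\#S^+\ge\Big(1+\frac d{j+1}\Big)\#S,\qquad
\#(M_{j+1}\setminus S^+)\le\Big(1+\frac d{j+1}\Big)\#(M_j\setminus S).
\end{equation}

1. Triangulate $K$ using its vertices, which belong to $A$. For a simplex $\sigma$ with vertices $v_0,\dots,v_n$, write the points of $t\sigma$ as $\sum x_iv_i$ with $x_i\ge0$ and $\sum x_i=t$. The points for which the $x_i$ have prescribed fractional parts form a copy of some $M_j$, with $d=n$ and $j\le t$. Adding the $v_i$ maps it to the corresponding copy of $M_{j+1}$ in $(t+1)\sigma$. Apply the first inequality in \eqref{eq:lym}, integrate over the fractional parts and sum over $\sigma$.

2. Write $v=\sum s_ia_i$, where the $a_i$ are vertices of $K$, $s_i\ge0$ and $\sum s_i=R$. We can thus pass from $kK$ to $B_v$ in finitely many steps of the form
\[
L=v'+tK\ \supset\ L_1=v'+sa+(t-s)K,
\]
with $a$ a vertex and $t-s\ge k-R$. For one such step, triangulate $K$ so that every simplex has $v_0=a$ as a vertex. In the coordinates above, translated by $v'$, both $L\setminus L_1$ and $(L+K)\setminus(L_1+K)$ are given by $x_0<s$, up to null sets. Fix $x_0$ and the fractional parts of $x_1,\dots,x_n$. This gives copies of $M_j$ and $M_{j+1}$ in these two regions, with $d=n-1$ and $j+1\ge k-R-n$. By the second inequality in \eqref{eq:lym}, the volume of $H'$ in the second region is at most
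\[
1+\frac{n-1}{k-R-n}\le1+\frac{n-1/2}{k}
\]
times the volume of $H$ in the first. Sum over the steps.
\end{proof}

\section{Gaussian smoothing and Minkowski sums}\label{sec:gauss}

\subsection{Simulating a step in the convex hull}

Liu, Sah and Sawhney \cite{LSS} constructed a walk with steps $0,\pm1$ that preserves a Gaussian law. We need an approximate version for an arbitrary centered family of small steps, with a pointwise relative error. The construction uses the function $z/(e^z-1)$ of the Euler--Maclaurin formula.

\begin{lem}\label{lem:walk}
Let $\nu$ be a probability measure of mean zero, supported on at most $k^2$ vectors $b$ with $|b|\le\eps$. Put $U_s=\{u:\max_b|\ip bu|\le s\}$. There are functions $\pi_b\ge0$ on $\R^n$ such that $\pi_b\ge\gamma/10$ on $U_2$ and, for all $u$,
\[
\sum_b\nu(b)\pi_b(u)=\gamma(u),\qquad
\Big|\sum_b\nu(b)\pi_b(u-b)-\gamma(u)\Big|\le\delta\gamma(u).
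\]
\end{lem}

\begin{proof}
The function $\beta(z)=z/(e^z-1)$ is positive on $\R$, and $\beta'/\beta$ is bounded on $|\mathrm{Im}\,z|\le1$. Hence there is an absolute $\tau>0$ such that $|\beta(x+iy)/\beta(x)-1|\le\frac1{10}$ whenever $|y|\le2\tau$. Extend $\ip\cdot\cdot$ bilinearly to $\mathbb C^n$, and set
\[
\Theta_b(z)=\frac{\beta(\ip bz)}{\sum_{b'}\nu(b')\beta(\ip{b'}z)}.
\]
This function is holomorphic in the interior of $\R^n+iU_{2\tau}$, where it satisfies $|\Theta_b(\rho+iv)/\Theta_b(\rho)-1|\le\frac14$. Since $\beta(z)e^z=\beta(z)+z$ and $\nu$ has mean zero,
\begin{equation}\label{eq:todd}
\sum_b\nu(b)\Theta_b(z)=\sum_b\nu(b)\Theta_b(z)e^{\ip bz}=1.
\end{equation}
Let $\chi(v)$ equal $1$ on $U_{\tau/2}$, vanish outside $U_\tau$, and be affine in $\max_b|\ip bv|$ in between. Since $\PP(g\notin U_{\tau/2})\le2k^2e^{-\tau^2\ell^2/2}$, we have $\E\chi(g)\ge\frac12$ and $\E|\partial_b\chi(g)|\le\delta^2$. Define
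\[
I_b(\rho,u)=\frac{\gamma(u)}{(2\pi)^{n/2}}\int\chi(v)\,\Theta_b(\rho+iv)\,
e^{\frac12\ip{\rho+iv-u}{\rho+iv-u}}\,dv,
\qquad \pi_b(u)=\frac{I_b(u,u)}{\E\chi(g)}.
\]
Direct substitution gives
\begin{align*}
I_b(u,u)&=\gamma(u)\,\E\big[\chi(g)\Theta_b(u+ig)\big],\\
I_b(u,u-b)&=\gamma(u)\,\E\big[\chi(g)\Theta_b(u+ig)e^{\ip b{u+ig}}\big].
\end{align*}
By \eqref{eq:todd}, both have $\nu$-average $\gamma(u)\E\chi(g)$. As $\chi$ is even, $\pi_b$ is real, and $\pi_b\ge\frac34\Theta_b\gamma$. On $U_2$ we have $\Theta_b\ge\beta(2)/\beta(-2)=e^{-2}$, so $\pi_b\ge\gamma/10$ there.

It remains to compare $I_b(u-b,u-b)$ with $I_b(u,u-b)$. Apart from $\chi$, the integrand is holomorphic in $\rho+iv$. After an integration by parts in $v$, differentiating in $\rho$ in the direction $b$ therefore amounts to replacing $\chi$ by $i\partial_b\chi$. For $\rho\in[u-b,u]$ we have $\Theta_b(\rho)\le C\Theta_b(u)$, and the exponential in $I_b(\rho,u-b)$ has modulus at most $Ce^{-|v|^2/2}$. Thus
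\[
|I_b(u,u-b)-I_b(u-b,u-b)|\le C\delta^2\gamma(u-b)\Theta_b(u)
\le C\delta^2\gamma(u)\Theta_b(u)e^{\ip bu}.
\]
Average over $\nu$ and use \eqref{eq:todd} once more.
\end{proof}

\begin{cor}\label{cor:step}
Let $E$ be compact, and put $\omega(x,a)=1_{E+A}(x+a)-1_E(x)\ge0$ for $a\in A$. Let $\nu$ be a probability measure on at most $k^2$ points of $A$, with mean $c$, and define $U_2$ using the vectors $b=a-c$. Then, for all $z$,
\begin{equation}\label{eq:gain}
(1+\delta)F_{E+A}(z+c)-F_E(z)\ge\frac1{10}\sum_a\nu(a)\int_{U_2}\omega(z+u,a)\gamma(u)\,du.
\end{equation}
In particular,
\begin{equation}\label{eq:step}
F_E(z)\le(1+\delta)F_{E+A}(z+c)\qquad(z\in\R^n,\ c\in K).
\end{equation}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:walk}, the quantity $\sum_a\nu(a)\int\omega(z+u,a)\pi_{a-c}(u)\,du$ lies between the two sides of \eqref{eq:gain}. By Carath\'eodory's theorem, every $c\in K$ is the mean of such a measure $\nu$.
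\end{proof}

\subsection{A variance inequality for discrete Gaussian measures}

Let $\psi$ be a positive multiple of a Gaussian density on $\R$ with variance in $[\ell,2\ell]$, and let $m_0$ be an integer nearest to its mean. Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{m\in\Z}\psi(m)=(1+O(k^{-19}))\int\psi,\qquad
\Big|\sum_{m\in\Z}\psi'(m)\Big|\le\delta\psi(m_0).
\end{equation}
The induction in the next proof is the standard one of \cite{CCL}, which also underlies the method of spectral independence \cite{ALO}. We write $\Var_j$ for the variance conditional on all coordinates except the $j$th.

\begin{lem}\label{lem:var}
Let $r\le k$, and let $\Lambda$ be a symmetric $r\times r$ matrix with $\Lambda\succeq\frac1{2\ell}I$ and $\Lambda_{jj}\le\frac{1+1/\ell}{2\ell}$ for all $j$. Let $m$ be a random point of $\Z^r$ whose law is proportional to a Gaussian density with covariance $\Lambda^{-1}$ and arbitrary mean. Then, for every bounded function $\varphi$,
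\[
\Var\,\varphi(m)\le C\sum_{j=1}^r\E\,\Var_j\varphi(m).
\]
\end{lem}

\begin{proof}
We first show that functions $h_j(m_j)$ of mean zero satisfy
\begin{equation}\label{eq:indep}
\E\Big(\sum_jh_j(m_j)\Big)^2\le(1+\eta)\sum_j\E h_j^2,\qquad \eta=C/\ell.
\end{equation}
Let $p_j$ and $p_{ij}$ be the marginal densities of the continuous Gaussian law, and let $\rho$ be its correlation matrix. Integrating out a variable replaces $\Lambda$ by a Schur complement, which satisfies the same hypotheses. Applying \eqref{eq:poisson} one variable at a time, we see that the marginals of $m$ equal $p_j$ and $p_{ij}$ at integer points, up to factors $1+O(\delta)$.

Since $\Lambda^{-1}\preceq2\ell I$ and $(\Lambda^{-1})_{jj}\ge1/\Lambda_{jj}$, we have $\rho\preceq(1+1/\ell)I$. Hence $\sum_{j\ne i}\rho_{ij}^2=(\rho^2)_{ii}-1\le1/\ell$. Let $O_l$ be the matrix with zero diagonal and off-diagonal entries $\rho_{ij}^l$. Then $O_1\preceq\ell^{-1}I$. For $l\ge2$, the absolute row sums give $O_l\preceq\ell^{-l/2}I$.

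Let $P_l(x)=\E(x+ig_1)^l/\sqrt{l!}$, with $g_1$ standard normal, be the normalized Hermite polynomials. The inequality $s^l/\sqrt{l!}\le3^le^{s^2/16}$ gives $|P_l(x)|\le C3^le^{x^2/8}$. Put
\[
\alpha_{j,l}=\sum_{x\in\Z}h_j(x)P_l(\tilde x)p_j(x),
\]
where $\tilde x$ is $x$ standardized with respect to $p_j$. The Cauchy--Schwarz inequality gives $\alpha_{j,l}^2\le C9^l\,\E h_j^2$. Since $h_j$ has mean zero, we also have $\alpha_{j,0}^2\le C\delta^2\,\E h_j^2$. Mehler's formula $p_{ij}(x,y)=p_i(x)p_j(y)\sum_l\rho_{ij}^lP_l(\tilde x)P_l(\tilde y)$ now yields
\[
\sum_{i\ne j}\E h_ih_j\le C\Big(k\delta+\frac9\ell+\sum_{l\ge2}9^l\ell^{-l/2}\Big)\sum_j\E h_j^2,
\]
which proves \eqref{eq:indep}.

By duality, \eqref{eq:indep} says that $\sum_j\Var\,\E(\varphi\mid m_j)\le(1+\eta)\Var\,\varphi$. The law of total variance then gives
\[
(r-1-\eta)\Var\,\varphi\le\sum_j\E\,\Var(\varphi\mid m_j).
\]
The hypotheses are preserved by conditioning on $m_j$. So the best constants $C_r$ in the lemma satisfy $C_1=1$ and $C_r\le\frac{r-1}{r-1-\eta}C_{r-1}$. Thus $C_r\le e^{C\eta\log k}=O(1)$.
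\end{proof}

\subsection{A local triangle inequality for translations}

A set that is almost invariant under each of $d_1,\dots,d_k$ is almost invariant under their sum. We need this inside a Gaussian window. The usual telescoping argument would center the window at the partial sums, which we cannot control. The next lemma keeps the center on a straight segment.

\begin{lem}\label{lem:path}
Let $E$ be compact and $e=1_E$. Let $|d_1|,\dots,|d_k|\le\eps$, put $D=\sum d_j$, and define
\[
J(z)=\sum_{j=1}^k\int|e(z+u+d_j)-e(z+u)|\,\big(\gamma(u)+\gamma(u+d_j)\big)\,du.
\]
Then, with $z_s=z_0+sD$,
\[
\int|e(z_1+u)-e(z_0+u)|\gamma(u)\,du\le
C\sqrt\ell\,\big(J(z_0)+J(z_1)\big)+C\int_0^1\Big(J(z_s)+\frac{F_E(z_s)}k\Big)ds.
\]
\end{lem}

\begin{proof}
We start in dimension one. Let $\psi$ and $m_0$ be as in \eqref{eq:poisson}. For $m\ge m_0$ we have $\sum_{m'>m}\psi(m')\le C\sqrt\ell\,\psi(m)$ and $\sum_{m'>m}|\psi'(m')|\le C\psi(m)$, and the same holds for the left tails. For $\varphi:\Z\to\{0,1\}$, put
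\[
\mathcal D=\sum_m(\psi(m)+\psi(m+1))\,|\varphi(m+1)-\varphi(m)|.
\]
Telescoping from $m_0$ and using \eqref{eq:poisson}, we get
\begin{equation}\label{eq:line}
\sum\psi\,|\varphi-\varphi(m_0)|\le C\sqrt\ell\,\mathcal D,\qquad
\Big|\sum\psi'\varphi\Big|\le C\mathcal D+\delta\sum\psi\varphi.
\end{equation}

We may assume $z_0=0$. Let $\psi_0$ be the density of $N(0,2\ell)$. For $x\in\R^n$ and $m\in\Z^k$, put
\[
W_s(m)=\gamma\Big(x+\sum_j(m_j-s)d_j\Big)\prod_j\psi_0(m_j-s),\qquad
\varphi(m)=e\Big(x+\sum_jm_jd_j\Big).
\]
For fixed $x$, the weight $W_s$ is Gaussian with inverse covariance $\frac1{2\ell}I+(\ip{d_i}{d_j})_{i,j}$. This matrix satisfies the hypotheses of Lemma~\ref{lem:var}. Define $Z_s=\sum W_s$, $M_s=\sum W_s\varphi$ and
\[
\mathcal D_s=\sum_j\sum_m\big(W_s(m)+W_s(m+e_j)\big)|\varphi(m+e_j)-\varphi(m)|,
\]
where the $e_j$ are the basis vectors of $\Z^k$. For a function with values in $\{0,1\}$, the mean absolute deviation is twice the variance. Thus Lemma~\ref{lem:var}, and \eqref{eq:line} on each coordinate line, give
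\[
\sum W_s\,\Big|\varphi-\frac{M_s}{Z_s}\Big|\le C\sqrt\ell\,\mathcal D_s,\qquad
\Big|\frac{dM_s}{ds}\Big|=\Big|\sum_j\sum_m\varphi\,\partial_jW_s\Big|\le C\mathcal D_s+k\delta M_s.
\]
With $\mathbf 1=(1,\dots,1)$ we have $W_1(m+\mathbf 1)=W_0(m)$, and so $Z_1=Z_0$. Therefore
\[
\sum_mW_0(m)|\varphi(m+\mathbf 1)-\varphi(m)|\le
C\sqrt\ell\,(\mathcal D_0+\mathcal D_1)+\int_0^1(C\mathcal D_s+k\delta M_s)\,ds.
\]
Now integrate over $x$. By \eqref{eq:poisson}, up to factors $1+O(\delta)$, the left side becomes $\int|e(D+u)-e(u)|\gamma(u)\,du$, while $\mathcal D_s$ becomes $J(sD)$ and $M_s$ becomes $F_E(sD)$.
\end{proof}

\section{The behavior of slowly growing sets}\label{sec:slow}

Put $t=k+2R$ and $T=tK$. We call a compact set $E\subset(k+R)K$ of positive volume \emph{slow} if
\[
|E+A|\le\Big(1+\frac{n+C_0\kappa}k\Big)|E|.
\]
Here $C_0$ is an absolute constant, large enough for the three sets constructed in Section~\ref{sec:proof}. The constants of the present section may depend on $C_0$. Those in the growth bounds for these three sets do not.

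\subsection{Equidistribution after smoothing}

\begin{lem}\label{lem:unif}
If $E$ is slow and $q=|E|/|T|$, then $\int|F_E-q1_T|\le C\kappa|E|$.
\end{lem}

\begin{proof}
Since $E+RK\subset T$, we have $\int_TF_E\ge(1-\delta)|E|$. Let $S_s=T\cap\{F_E>s\}$ and $\alpha(s)=|S_s|/|T|$. By \eqref{eq:step}, the set $\{(1+\delta)F_{E+A}>s\}$ contains $S_s+K$. When $\alpha(s)>0$, the Brunn--Minkowski inequality and $\alpha^{-1/n}\ge1+\frac{1-\alpha}n$ give
\[
|S_s+K|\ge|S_s|\Big(1+\frac{\alpha(s)^{-1/n}}t\Big)^n\ge|S_s|\Big(1+\frac{n+1-\alpha(s)}t\Big).
\]
Integrating over $s$, we obtain
\[
\frac{|T|}t\int_0^\infty\alpha(1-\alpha)\,ds\le(1+\delta)|E+A|-\Big(1+\frac nt\Big)(1-\delta)|E|\le\frac{C\kappa}k|E|.
\]
We conclude by \eqref{eq:levels}.
\end{proof}

\subsection{A lower bound for the volume}

\begin{prop}\label{prop:key}
Let $X\subset A[k]$ be a compact set of positive volume such that
\begin{equation}\label{eq:pl}
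|X+A[j]|\le\Big(1+\frac{n+C_0\kappa}k\Big)^j|X|\qquad\text{for all }j\ge1.
\end{equation}
Let $E$ be slow, with $|E|\ge|X|/10$. Assume that $E\subset X$ or that $|X|\ge|T|/2$. Then $|E|\ge(1-o(1))|X|$.
\end{prop}

\begin{proof}
Write $f=1_X$, $e=1_E$, $p=|X|/|T|$, $q=|E|/|T|$ and $M=\zeta^{-1/3}$. Note that $X$ is slow. We shall choose nearby random points $y,y'\in X$ and $x\in E$, and estimate the probability that $x+y'-y\in E$ in two ways.

\medskip
\emph{Step 1: two auxiliary functions.}
Let $F^*(z)=\sup_vF_X(z+v)e^{-\|v\|/R}$, so that $F^*(z+v)\le e^{\|v\|/R}F^*(z)$. If $\|v\|\le jR$, then $-v/(jR)\in K$. Applying \eqref{eq:step} $jR$ times gives $F_X(z+v)\le(1+\delta)^{jR}F_{X+A[jR]}(z)$. Hence, by \eqref{eq:pl},
\begin{equation}\label{eq:max}
\int F^*\le\sum_{j\ge1}e^{1-j}e^{Cj\kappa}|X|\le C|X|.
\end{equation}
Under either of the two assumptions, $F_E\le F^*+2p$.

For $z\in T$, let $\Gamma(z)=(1+\delta)F_{E+A}(z+z/t)-F_E(z)$. This is nonnegative by \eqref{eq:step}, and
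\begin{equation}\label{eq:Gamma}
\int_T\Gamma\le(1+\delta)\Big(1+\frac1t\Big)^{-n}|E+A|-(1-\delta)|E|\le\frac{C\kappa}k|E|.
\end{equation}

\medskip
\emph{Step 2: the random points.}
Let $y$ be uniform on $X$, and let $\xi$ and $w$ have law $N(0,3I)$, all three independent. Put $z_0=y+w$. Given these variables, choose $y'$ and $x$ independently, with densities
\[
\frac{f(y')\gamma(y'-y-\xi)}{F_X(y+\xi)}\qquad\text{and}\qquad
\frac{e(x)\gamma(x-z_0)}{F_E(z_0)}.
\]
Put $D=y'-y$ and $z_s=z_0+sD$.

Call two laws close if their total variation distance is $o(1)$. If $\|v\|\le R$, then $T+v\subset(t+R)K$, so the uniform law on $T$ is close to its translate by $v$. Together with Lemma~\ref{lem:unif}, this shows that $y+\xi$ and $z_0$ are close to uniform on $T$. Their laws are therefore also close to the densities $F_X/|X|$ and $F_E/|E|$. By Bayes' formula, $y'-y-\xi$ is close to a standard Gaussian vector, and $x$ is close to uniform on $E$. Since $x$ is independent of $\xi$, the point $x+\xi$ is close to uniform on $T$ as well.

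Let $\Omega$ be the event on which
\[
\|w\|\le R,\quad\|D\|\le2R,\quad F^*(z_0)\le Mp,\quad F_X(y+\xi)\ge\frac p2,\quad F_E(z_0)\ge\frac q2.
\]
It does not involve $x$. The preceding remarks, Lemma~\ref{lem:unif} and \eqref{eq:max} give $\PP(\Omega)=1-o(1)$.

We claim that, for each $s\in[0,1]$,
\begin{equation}\label{eq:density}
\text{the measure }\PP(\Omega,\ z_s\in\cdot\,)\text{ has density at most }CM^2/|T|.
\end{equation}
Let $\gamma_j$ be the density of $N(0,jI)$. On $\Omega$, the triple $(y,y',w)$ has density at most $\frac2{p|X|}f(y)f(y')\gamma_4(y'-y)\gamma_3(w)$. The density in \eqref{eq:density} at a point $z$ is thus at most
\[
\frac2{p|X|}\,\E\big[f(z-\tilde w-s\tilde D)\,f(z-\tilde w+(1-s)\tilde D)\big],
\]
where $\tilde w\sim N(0,3I)$ and $\tilde D\sim N(0,4I)$ are independent. The joint covariance of the two arguments dominates the identity, because
\[
3(\alpha+\beta)^2+4\big(\beta-s(\alpha+\beta)\big)^2\ge\alpha^2+\beta^2\qquad(\alpha,\beta\in\R).
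\]
We can therefore split off an independent standard Gaussian vector from each argument. The expectation becomes $\E[F_X(z+\xi_1)F_X(z+\xi_2)]$, where each $\xi_i$ is a centered Gaussian vector whose covariance is $\sigma_i^2I$ with $\sigma_i^2\le7$. This is at most $CF^*(z)^2$. Since $F^*(z_s)\le e^2Mp$ on $\Omega$, the claim follows.

\medskip
\emph{Step 3: the point $x+D$ usually lies in $E$.}
Fix an outcome in $\Omega$. Write $y=\sum_{j=1}^ka_j$ and $y'=\sum_{j=1}^ka_j'$ with $a_j,a_j'\in A$, and put $d_j=a_j'-a_j$. Let $J$ be as in Lemma~\ref{lem:path}. We show that $z=z_s$ belongs to $T$ and satisfies
\begin{equation}\label{eq:J}
J(z)\le Ck\,\Gamma(z)+Mp/k^2.
\end{equation}
The midpoint $\bar y=(y+y')/2$ satisfies $\|z-\bar y\|\le2R$. Hence
\[
c'=\Big(\frac{2k}t-1\Big)\frac{\bar y}k+\frac2t(z-\bar y)\in\Big(\frac{2k}t-1\Big)K+\frac{4R}tK=K.
\]
Choose a probability measure $\nu'$ with mean $c'$ on at most $n+1$ points of $A$. Let $\nu$ be obtained from $\nu'/2$ by adding mass $\frac1{4k}$ at each $a_j$ and at each $a_j'$. This is a probability measure on $A$ with mean $z/t$, so $z\in T$. Define $U_1$ and $U_2$ using the vectors $b=a-z/t$, for $a$ in the support of $\nu$.

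If $u\in U_1$, then $u$ and $u+d_j$ lie in $U_2$, and $\gamma(u+d_j)/\gamma(u)\in[e^{-3},e^3]$. Moreover,
\[
e(z+u+d_j)-e(z+u)=\omega(z+u,a_j')-\omega(z+u+d_j,a_j).
\]
By \eqref{eq:gain}, the set $U_1$ therefore contributes at most $Ck\,\Gamma(z)$ to $J(z)$.

The indicator function of the complement of $U_1$ is at most $k^{-20}\sum_v\exp\ip vu$, where $v$ runs over the vectors $\pm20\ell b$. For $d,d'\in\{0,d_j\}$,
\[
\int e(z+u+d)\gamma(u+d')\exp\ip vu\,du
=\exp\big(\tfrac12|v|^2-\ip v{d'}\big)F_E(z+d-d'+v).
\]
Here $|v|\le10$ and $\|d-d'+v\|\le R$, so this is at most $CMp$ by Step 1. There are at most $8k^3$ such terms, and \eqref{eq:J} follows.

On $\Omega$, the conditional probability that $x+D\notin E$ is at most
\[
\frac2q\int|e(z_1+u)-e(z_0+u)|\gamma(u)\,du.
\]
We bound this by Lemma~\ref{lem:path} and \eqref{eq:J}. The resulting bound does not depend on the chosen decompositions of $y$ and $y'$. By \eqref{eq:Gamma} and \eqref{eq:density}, $\E[1_\Omega\Gamma(z_s)]\le CM^2\kappa q/k$. Since $q\ge p/10$, we get
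\[
\PP(\Omega,\ x+D\notin E)\le CM^2\kappa\sqrt\ell+CM/k\le C\zeta^{1/3}.
\]
Thus $\PP(x+D\in E)=1-o(1)$.

\medskip
\emph{Step 4: comparison of the densities.}
Condition on $y,\xi,w,x$, and bound $f(y')$ by $1$ in the density of $y'$. This gives
\[
\PP(x+D\in E\mid y,\xi,w,x)\le\frac{F_E(x+\xi)}{F_X(y+\xi)}.
\]
Both $x+\xi$ and $y+\xi$ are close to uniform on $T$. By Lemma~\ref{lem:unif}, the ratio is $(1+o(1))q/p$ with probability $1-o(1)$. Hence $1-o(1)\le(1+o(1))q/p$.
\end{proof}

\section{Eventual monotonicity of the volume}\label{sec:proof}

We prove Theorem~\ref{thm:main} with $c=\zeta$, for $\zeta$ small enough. Suppose that \eqref{eq:range} holds and that
\begin{equation}\label{eq:fail}
|A(k+1)|<|A(k)|+\frac\kappa k\min\{|A(k)|,\Delta(A(k))\}.
\end{equation}

\subsection{A slow subset of $A[k]$}

The unions of the closed dyadic cubes that meet $A$ decrease to $A$ as the mesh tends to $0$, and all volumes in \eqref{eq:fail} converge. After scaling, we may thus assume that $A=A_0+[0,1]^n$ with $A_0\subset\Z^n$ finite.

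We use Pl\"unnecke's inequality in the form proved by Petridis \cite{Pet}. If $S$ and $G$ are finite nonempty subsets of an abelian group and $\#(S+G)\le\lambda\,\#S$, then some nonempty $S_0\subset S$ satisfies $\#(S_0+G[j])\le\lambda^j\,\#S_0$ for all $j\ge1$.

Apply this with $G=A_0+\{0,1\}^n$ and the set $S\subset\Z^n$ for which $A[k]=S+[0,1]^n$. By \eqref{eq:fail} we may take $\lambda=1+(n+C\kappa)/k$. Then $X=S_0+[0,1]^n$ is a subset of $A[k]$ satisfying \eqref{eq:pl}. We now make the affine normalization of Section~\ref{sec:norm}, which preserves \eqref{eq:pl} and \eqref{eq:fail}.

\subsection{This subset almost fills the convex hull}

We claim that $|X|\ge0.99|T|$. The argument uses unions and intersections of translates, as in the classical proofs of Kneser's theorem.

If the claim fails, Lemma~\ref{lem:unif} gives
\[
\E|X\cap(X+g)|=\int_XF_X\le(0.99+o(1))|X|.
\]
So some $v$ with $\|v\|\le R$ has $|X\cap(X+v)|\le0.995|X|$. Shortening $v$ and using continuity, we may assume equality. Let $E=X\cap(X+v)$ and $E'=X\cup(X+v)\subset(k+R)K$. Then
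\[
|E|+|E'|=2|X|,\qquad |E+A|+|E'+A|\le2|X+A|.
\]
By Lemma~\ref{lem:count}, $|E'+A|\ge(1+(n-C\kappa)/k)|E'|$. It follows that $E$ is slow. Since $|E|=0.995|X|$, this contradicts Proposition~\ref{prop:key}.

\subsection{Amplifying the holes}

Let $H$ and $H'$ be as in Lemma~\ref{lem:count}, and put $h=|H|$. We have just shown that $h\le0.01|T|$. Also $h>0$. Otherwise $A[k]=kK$, so $A[k+1]=(k+1)K$ by the Shapley--Folkman lemma, contrary to \eqref{eq:fail}. Inequality \eqref{eq:fail} further gives
\begin{equation}\label{eq:holes}
|H'|\ge\Big(1+\frac{n-C\kappa}k\Big)h.
\end{equation}
Since $h$ may be arbitrarily small, all errors must now be proportional to $h$. We first show that the holes are evenly spread, and then remove many translates of them.

Put $B=(k-R)K$, $B'=B+K$ and $\eta=h/|B|\le0.011$. For $z\in B$ and $z'\in B'$, define
\[
\Psi(z)=\int_{\|u\|\le R}1_H(z+u)\gamma(u)\,du,\qquad
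\Psi'(z')=(1-\delta)\int_{\|u\|\le R/2}1_{H'}(z'+u)\gamma(u)\,du.
\]
Let $c\in K$ be the mean of a probability measure $\nu$ on at most $n+1$ points of $A$. By Lemma~\ref{lem:walk},
\[
\Psi'(z+c)\le\sum_a\nu(a)\int_{\|u+a-c\|\le R/2}1_{H'}(z+u+a)\pi_{a-c}(u)\,du\le\Psi(z).
\]
Indeed, in these integrals $\|u\|\le R$, so $z+u\in kK$, and then $z+u+a\in H'$ forces $z+u\in H$.

Let $\alpha(s)$ be the proportion of $B$ on which $\Psi>s$, and $\alpha'(s)$ the proportion of $B'$ on which $\Psi'>s$. We have shown that $\{\Psi\le s\}+K\subset\{\Psi'\le s\}$. If $x=1-\alpha(s)>0$, the Brunn--Minkowski inequality gives
\[
1-\alpha'(s)\ge x\Big(1+\frac{x^{-1/n}-1}{k-R+1}\Big)^n\ge x\Big(1+\frac{1-x}k\Big).
\]
Hence, in all cases,
\begin{equation}\label{eq:lower}
\alpha-\alpha'\ge\alpha(1-\alpha)/k\ge0.
\end{equation}

For a bound in the other direction, let $\|u\|\le R$ and $h(u)=|H\cap(B+u)|$. By \eqref{eq:holes} and the second part of Lemma~\ref{lem:count},
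\[
|H'\cap(B'+u)|\ge\Big(1+\frac nk\Big)h(u)+\frac{h-h(u)}{2k}-\frac{C\kappa h}k.
\]
Integrate against $\gamma$ over $\|u\|\le R/2$, and put $h_1=\int_B\Psi\le h$. The truncations and the factor $1-\delta$ cost $O(\delta h)$. Since $|B'|/|B|\le1+(n+C\kappa)/k$, we obtain
\begin{equation}\label{eq:upper}
|B'|\int_0^\infty(\alpha-\alpha')\,ds=\frac{|B'|}{|B|}h_1-\int_{B'}\Psi'
\le\frac{C\kappa h}k-\frac{h-h_1}{2k}.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} show that $h_1=(1-O(\kappa))h$ and $\int\alpha(1-\alpha)\,ds\le C\kappa\eta$. By \eqref{eq:levels},
\begin{equation}\label{eq:even}
\frac1{|B|}\int_B|\Psi-\eta|\le C\kappa\eta.
\end{equation}

Now let $\{u_i\}$ be a Poisson point process with intensity $\eta^{-1}\gamma(u)1_{\{\|u\|\le R\}}\,du$, and consider the random compact set
\[
E=\{z\in B:z+u_i\in A[k]\text{ for all }i\}.
\]
For $z\in B$ we have $\PP(z\in E)=e^{-\Psi(z)/\eta}$. Thus \eqref{eq:even} gives $\E|E|=(e^{-1}+o(1))|B|$. The covariance of $1_E(z)$ and $1_E(z')$ is at most $\eta^{-1}\int1_H(z+u)1_H(z'+u)\gamma(u)\,du$. Hence $\Var|E|\le h^2/\eta=\eta|B|^2$. By Chebyshev's inequality, with probability at least $3/4$,
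\begin{equation}\label{eq:size}
0.15|B|\le|E|\le0.6|B|.
\end{equation}

A point $z'\in E+A$ lies in $B'$ and satisfies $z'+u_i\notin H'$ for all $i$. So $\PP(z'\in E+A)\le e^{-\Psi'(z')/\eta}$. Using \eqref{eq:lower} and \eqref{eq:upper} again,
\[
\frac{\E|E+A|}{|B'|}-\frac{\E|E|}{|B|}\le\int_0^\infty\frac{e^{-s/\eta}}\eta\,(\alpha-\alpha')\,ds\le\frac{C\kappa}k.
\]
The random variable $|E+A|-(1+n/k)|E|$ therefore has mean at most $C\kappa|B|/k$. It is nonnegative by the first part of Lemma~\ref{lem:count}. By Markov's inequality, it is at most $2C\kappa|B|/k$ with probability at least $1/2$.

Some realization of $E$ is thus slow and satisfies \eqref{eq:size}. Since $|B|=(1-o(1))|T|$ and $0.99|T|\le|X|\le|T|$, we have $|X|/10\le|E|\le0.61|X|$. This contradicts Proposition~\ref{prop:key} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}

\begin{enumerate}
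\item Corollary~\ref{cor:threshold} does not determine the order of $k(n)$. We expect it to be linear, which would make Theorem~\ref{thm:counter} optimal up to its constant, but we have not proved this. Our method needs a smoothing that erases the lattice generated by the vertices of a simplex $K$, while moving little mass out of $kK$. The smallest barycentric coordinate of a typical point of $kK$ is of order $k/n^2$ (the coordinates adding up to $k$). So the two requirements conflict when $k$ is much smaller than $n^2$.
\item Theorem~\ref{thm:counter} does not lower the smallest dimension, $12$, in which a counterexample to \eqref{eq:bmw} is known. For $2\le n\le11$, Theorem~\ref{thm:main} reduces the conjecture to a bounded range of $k$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{Proc. 61st IEEE FOCS}, 2020.
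\bibitem{BMW} S.~Bobkov, M.~Madiman and L.~Wang. Fractional generalizations of Young and Brunn--Minkowski inequalities. \emph{Contemp. Math.} 545:35--53, 2011.
\bibitem{CCL} E.~Carlen, M.~C.~Carvalho and M.~Loss. Determination of the spectral gap for Kac's master equation and related stochastic evolution. \emph{Acta Math.} 191:1--54, 2003.
\bibitem{EG} W.~R.~Emerson and F.~P.~Greenleaf. Asymptotic behavior of products $C^p=C+\cdots+C$ in locally compact abelian groups. \emph{Trans. Amer. Math. Soc.} 145:171--204, 1969.
\bibitem{FLZ} M.~Fradelizi, Z.~L\'angi and A.~Zvavitch. Volume of the Minkowski sums of star-shaped sets. \emph{Proc. Amer. Math. Soc. Ser. B} 9:358--372, 2022.
\bibitem{FMMZ} M.~Fradelizi, M.~Madiman, A.~Marsiglietti and A.~Zvavitch. The convexification effect of Minkowski summation. \emph{EMS Surv. Math. Sci.} 5:1--64, 2018.
\bibitem{FMMSZ} M.~Fradelizi, A.~Manui, M.~Meyer, M.~Szusterman and A.~Zvavitch. Convexification effects of $L_p$-sums. arXiv:2611.32879, 2026.
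\bibitem{John} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 187--204. Interscience, 1948.
\bibitem{LSS} Y.~P.~Liu, A.~Sah and M.~Sawhney. A Gaussian fixed point random walk. arXiv:2104.07009, 2021.
\bibitem{Pet} G.~Petridis. New proofs of Pl\"unnecke-type estimates for product sets in groups. \emph{Combinatorica} 32:721--733, 2012.
\bibitem{Sta} R.~M.~Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37:25--38, 1969.
\end{thebibliography}
\end{document}
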